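# The 3-dimensional Einstein–Klein–Gordon system out to null infinity: well-posedness and a convergent characteristic algorithm

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the worldtube–nullcone problem for the nonlinear, massless Einstein–Klein–Gordon system in Bondi–Sachs gauge is well posed, locally in retarded time, on the whole region between the worldtube and future null infinity. No symmetry or smallness is assumed. The worldtube may be timelike or null, and its data need not satisfy the constraints. We then construct a fully discrete algorithm and prove that it converges, at second order in the time step and spectrally in space, uniformly up to null infinity. As an application, we show that the amplitude scaling of the radiation from a scalar pulse scattered by a Schwarzschild black hole holds with controlled remainders on every finite time interval.

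## I. Introduction

Characteristic evolution is a standard way of computing gravitational waves at future null infinity $\mathcal I^+$. It is based on the coordinates of Bondi and Sachs [1,2,3], in which the main Einstein equations form a hierarchy of radial integrations along outgoing null cones. Confidence in the computed waveforms rests largely on numerical tests.

Barreto *et al.* [4] added a massless scalar field to the 3-dimensional PITT code [5]. They measured second order convergence of the resulting Einstein–Klein–Gordon (EKG) code. They also found that the scalar and gravitational radiation scale linearly and quadratically with the amplitude of an incident pulse. The system has since been implemented in a spectral code [6,7].

The mathematical basis of such calculations was called into question when Giannakopoulos, Hilditch and Zilhão showed that the usual first order reductions are only weakly hyperbolic [8]. Gundlach [9], completing work of Frittelli [10], found a symmetric hyperbolic reduction of the equations linearized about Schwarzschild. The strongest result known to us is due to Santos [11]. He extended the reduction to the nonlinear vacuum equations, allowing a cosmological constant, and proved existence and uniqueness near the sphere where the initial cone meets a timelike worldtube. That theorem does not reach $\mathcal I^+$. Nor does it include matter or a null inner boundary, both of which occur in [4].

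Estimates up to $\mathcal I^+$ were obtained by Kreiss and Winicour for a quasilinear scalar wave [12]. Existence up to $\mathcal I^+$ is known for the vacuum equations in other formulations, with constrained data on two null hypersurfaces [13,14]. Those theorems do not control the unconstrained perturbations that truncation error introduces into a Bondi–Sachs evolution. Convergence has been proved for discretizations of the spherically symmetric EKG system (see [15] and references therein). We know of no such proof for the nonlinear Bondi–Sachs equations without symmetry.

Here we establish both well-posedness and convergence for the 3-dimensional system, with $\mathcal I^+$ included. The main step is to find a gravitational analogue of $r\phi$. In terms of it the evolution operator is regular at $\mathcal I^+$, and it satisfies a one-sided Lipschitz condition in a fixed weighted $L^2$ norm. This condition survives projection onto a finite basis.

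Several ingredients come from earlier work. The exponential weight is that of [12]. The cancellation (22) and the 2-dimensional Laplacian identity used with it also underlie the reductions in [9,10,11]. Preservation of the outgoing radiation condition is classical in vacuum [1,2], and is exploited through a change of gauge in [6]. The convergence proof uses Strang's method of error expansions [16].

In Sec. II we put the equations in the form we need. Well-posedness (Theorem 1) is proved in Sec. III and convergence of the algorithm (Theorem 2) in Sec. IV. Section V treats the scattering problem of [4] (Theorem 3). All results are analytic, and no simulations are reported.

## II. Field equations

The metric is

$$ds^2=-f\frac Vr\,du^2-2f\,du\,dr+r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),\qquad f=e^{2\beta},$$

where $\det h=\det q$ and $q$ is the unit sphere metric. We write $\nabla$ for the connection of $q$, and $D$ and $\mathcal R$ for the connection and scalar curvature of $h$. Symmetric tensors are identified with endomorphisms by means of $h$, and a hat denotes the symmetric trace-free part.

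Two facts about symmetric trace-free tensors in two dimensions will be used repeatedly. The anticommutator of two of them is a multiple of the identity. Also,

$$D_AX_{BC}-D_CX_{AB}=h_{AB}(\operatorname{div}X)_C-h_{BC}(\operatorname{div}X)_A, \tag{1}$$

since both sides are antisymmetric in $A,C$ and have the same trace over $A,B$.

Define

$$Q_A=r^2f^{-1}h_{AB}U^B_{,r},\qquad \eta=Q-2D\beta,\qquad \vartheta=\operatorname{div}U,\qquad \Xi=\partial_u+\mathcal L_U,$$

$$S_{AB}=D_{(A}\eta_{B)}-\tfrac12\eta_A\eta_B-8\pi D_A\phi D_B\phi .$$

The main equations [3,4] for $R_{ab}=8\pi\phi_{,a}\phi_{,b}$ can then be collected as

$$\begin{aligned}
&\beta_{,r}=\tfrac r{16}\operatorname{tr}\big[(h^{-1}h_{,r})^2\big]+2\pi r\phi_{,r}^2,\\
&(r^2Q)_{,r}=2r^4(r^{-2}D\beta)_{,r}-r^2\operatorname{div}h_{,r}+16\pi r^2\phi_{,r}D\phi,\\
&2V_{,r}=f(\mathcal R+\operatorname{tr}S)+4r\vartheta,\\
&r^2\Xi h_{,r}+r\Xi h-\tfrac12(rVh_{,r})_{,r}-\tfrac12r^2\vartheta h_{,r}+fS=\text{pure trace}.
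\end{aligned}$$

They are accompanied by $\Box\phi=0$. By the Bianchi identities, a solution satisfies all the Einstein equations if the three supplementary equations hold on the worldtube [2,3]. We do not assume that they do.

We choose units in which the worldtube $\Gamma$ is $r=1$ and set $y=1/r$. Each cone becomes $\Sigma=[0,1]\times S^2$, with $\mathcal I^+$ at $y=0$ and $\Gamma$ at $y=1$. A prime denotes $\partial_y$, and $IX=\int_1^yX\,dy_1$. Let

$$\Phi=r\phi,\qquad v=y^2V,\qquad K=h^{-1}h',\qquad W=U',\qquad b=h^{-1}\Xi h-\vartheta,$$

$$\rho=\tfrac1{16}\operatorname{tr}K^2+2\pi\phi'^2,\qquad j=\operatorname{div}K-16\pi\phi'D\phi .$$

(This $W$ is not the variable of that name in [4].) The equations become

$$\beta'=-y\rho,\qquad y\eta'-2\eta=8D\beta-yj,\qquad W^A=-fQ^A, \tag{2}$$

$$v'=2(v-\vartheta)/y-\tfrac12f(\mathcal R+\operatorname{tr}S), \tag{3}$$

$$\Xi K+\tfrac12[b,K]=b/y-\tfrac12y(vK)'+\tfrac12(v-\vartheta)K+f\hat S, \tag{4}$$

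$$2\,\Xi\Phi'=-(v\phi')'+y^{-1}(v-\vartheta)\phi'+f\,(\eta^AD_A\Phi-D^AD_A\Phi). \tag{5}$$

The *worldtube data* are arbitrary smooth values of $h,\phi,\beta,Q,U,V$ on $\Gamma$. We require either $V>0$ throughout (the timelike case) or $V=0$ throughout (the null case). The *initial data* are smooth fields $h,\Phi$ on $\Sigma$ which match the worldtube data at $u=0$, $y=1$ and satisfy

$$K'=0\quad\text{at }y=0. \tag{6}$$

This is the outgoing radiation condition: $h$ has no trace-free term of order $r^{-2}$. We show below that it is necessary for smoothness at $\mathcal I^+$.

To define the evolution variables, introduce a frame $e$ by $e'=\frac12eK$, with $e=(q^{-1}h)^{1/2}$ on $\Gamma$. Then $h=q(e\,\cdot,e\,\cdot)$, and $k=eKe^{-1}$ is symmetric and trace-free with respect to the fixed metric $q$. Define $p$ by

$$yp'-p=k,\qquad p|_\Gamma=0. \tag{7}$$

Since $yp''=k'=eK'e^{-1}$, the field $p$ is smooth on $\Sigma$ exactly when (6) holds. Conversely, any smooth spin-2 field $p$ vanishing on $\Gamma$ determines $k$, then $e$ through $e'=\frac12ke$, and hence $h$. Our unknown is

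$$P=(p',\Phi').$$

It is subject to no constraint and no boundary condition. The radiation amplitudes $k$ and $\Phi$ at $\mathcal I^+$ are recovered by integrating $P$ radially from $\Gamma$.

Next put

$$Q+2D\beta=yz,\qquad v=\vartheta+y\theta,\qquad b=y\xi,$$

$$t_{AB}=D_{(A}z_{B)}+y\big(\tfrac12z_Az_B+8\pi D_A\Phi D_B\Phi\big),$$

and write $\sigma(X)=h^{-1}\mathcal L_Xh-\operatorname{div}X$ for a vector field $X$. Direct differentiation gives

$$b'=\Xi K+[b,K]+\sigma(W),\qquad h^{-1}\mathcal L_Wh+fS=-yft .$$

With these identities, $\beta'=-y\rho$ is followed by the hierarchy

$$yz'-z=-j-4yD\rho, \tag{8}$$

$$U'=W=h^{-1}(Df-yfz), \tag{9}$$

$$y\theta'-\theta=-\tfrac12f(\mathcal R-y\operatorname{tr}t), \tag{10}$$

$$\xi'=\tfrac12[\xi,K]-\tfrac12(vK)'+\tfrac12\theta K-f\hat t, \tag{11}$$

$$K_{,u}=(y\xi)'-y[\xi,K]-\sigma(W)-\mathcal L_UK. \tag{12}$$

Differentiating the definitions of $e$, $k$ and $p$ in $u$, with $m=e^{-1}e_{,u}$, gives

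$$m'=\tfrac12\big(K_{,u}+[m,K]\big),\qquad k_{,u}=e\big(K_{,u}+[m,K]\big)e^{-1},\qquad yp_{,u}'-p_{,u}=k_{,u}. \tag{13}$$

Each radial equation is linear in its own unknown, and the worldtube data fix its integration constant. By (11), $(e\xi e^{-1})'$ is $q$-symmetric and trace-free. Thus $\xi$ defines a symmetric, determinant-preserving value of $h_{,u}$, and (12)–(13) are the variations it induces.

Equations (8)–(13) and (5) therefore assign a value $\partial_uP$ to every smooth $P$ on a single cone. The main equations are equivalent to

$$\partial_uP=F(u,P). \tag{14}$$

## III. Stability and well-posedness

### A. Regularity at null infinity

Call a field *regular* if it is obtained from $P$, $y$, the worldtube data and their first $u$-derivatives by finitely many of the following operations:

- smooth pointwise functions, and the derivatives $\partial_y$ and $\nabla$;
- restriction to $\Gamma$, extended independently of $y$;
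- solution of a linear equation $X'=BX+g$, where $B$, $g$ and $X|_\Gamma$ are regular.

Division by $y$ is not allowed. A regular field is smooth on $\Sigma$. Its $C^s$ norm is bounded in terms of a fixed number of additional derivatives of $P$ and the data. It is also a smooth tame function of them in Hamilton's sense, since each operation is smooth and tame [17, Part II].

**Lemma 1.** *The fields $h,\beta,z,U,\theta,\xi,K_{,u}$ and $F$ are regular.*

*Proof.* Write $X\equiv0$ when $X$ is $y$ times a regular field. The fields $e,h,\beta$ are regular, and $K'\equiv0$, $\phi\equiv0$, $f'\equiv0$.

We use the following rule. Suppose $yX'-X=g$, with $g$ and $X|_\Gamma$ regular and $g'\equiv0$. Then $X''=g'/y$, so $X$ is regular, and $X\equiv-g$.

Varying the connection gives $(\operatorname{div}K)'=\operatorname{div}K'-\frac14D\operatorname{tr}K^2$. Hence

$$j'+4D\rho=\operatorname{div}K'-16\pi\phi''D\phi\equiv0. \tag{15}$$

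The rule applies to (8), so $z$ is regular and $z\equiv\operatorname{div}K$. Then $U$ is regular by (9). Since $\mathcal R'=\operatorname{div}\operatorname{div}K\equiv\operatorname{tr}t$, the rule also applies to (10). Thus $\theta,v,\xi,K_{,u},m,k_{,u}$ are regular, and so is the scalar part of $F$.

By (13), $k_{,u}'=e(K_{,u}'+[m,K'])e^{-1}$. The rule will therefore apply to $p_{,u}$ once we show that $K_{,u}'\equiv0$. From (12),

$$K_{,u}'\equiv2\xi'-[\xi,K]-\sigma(W)'-\mathcal L_WK .$$

Equations (11) and (9), with $v'\equiv\operatorname{div}W+\theta$, give

$$2\xi'-[\xi,K]\equiv-(\operatorname{div}W)K-2f\widehat{Dz},\qquad W\equiv h^{-1}Df,\qquad W'\equiv-KW-fh^{-1}z .$$

Moreover $\sigma(W)'=\sigma(W')+\mathcal L_WK+[\sigma(W),K]$. Combining these,

$$K_{,u}'\equiv\sigma(KW)-(\operatorname{div}W)K+2\widehat{W\otimes z}-2\mathcal L_WK-[\sigma(W),K]. \tag{16}$$

Modulo $y$, the tensor $G^A{}_B=D_BW^A$ is the Hessian of $f$, so it is symmetric. We have $\mathcal L_WK=W^CD_CK-[G,K]$ and $[\sigma(W),K]\equiv2[G,K]$. The trace-free part of $KG+GK$ is $(\operatorname{div}W)K$ modulo $y$. Hence (16) reduces to twice the symmetric trace-free part of

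$$W_Az_B+W^C(D_AK_{BC}-D_CK_{AB}).$$

This vanishes modulo $y$, by (1) and $z\equiv\operatorname{div}K$. ∎

Conversely, suppose that $h,\Phi,\beta,U$ are smooth on $\Sigma$ and obey (2). Then $Q+2D\beta$ vanishes at $y=0$, so $z$ is smooth. The derivative of (8), together with the equality in (15), gives $\operatorname{div}K'=0$ at $y=0$. The sphere carries no transverse trace-free tensors, so (6) follows. Thus (14) describes every solution that is smooth at $\mathcal I^+$.

### B. The linearized equations

Fix the worldtube data and any smooth $P$, not necessarily a solution. Let $L$ be the derivative of $F$ at $P$. For a perturbation $Z=\delta P$, set $\chi=IZ=(\delta p,\delta\Phi)$.

**Lemma 2.** *The linearized operator has the form*

$$LZ=\mathcal A\chi+B_0Z+B_1\nabla\chi+B_2\chi+B_3\,Z|_\Gamma+\sum_{l=0}^2\int_1^y\kappa_l(y,y_1)\nabla^l\chi(y_1)\,dy_1, \tag{17}$$

$$\mathcal A\chi=-c\chi''-U^A\nabla_A\chi'-\gamma^{AB}\nabla_A\nabla_B\chi,\qquad c=\tfrac12yv,\qquad \gamma^{AB}=\tfrac12fh^{AB}. \tag{18}$$

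*The matrices $B_i$ are regular, and $B_3=0$ in the null case. Each kernel $\kappa_l$ is a finite sum of products of a regular field at $y$ with one at $y_1$.*

*Proof.* The variation of any regular field is a finite sum of terms of three kinds:

- derivatives of $\chi$;
- derivatives of $\chi$ evaluated on $\Gamma$;
- radial integrals of angular derivatives of $\chi$.

The coefficients and kernels are regular in the stated sense. This follows by induction over the defining operations. One solves each linearized radial equation with its fundamental matrix, and removes radial derivatives from the integrals by parts.

At a point with $0<y<1$, such a sum is a distribution acting on $\chi$. Its parts concentrated at $y$ and at $\Gamma$, and its density in between, are uniquely determined once angular derivatives are symmetrized. By Lemma 1 it therefore suffices to verify (17) for $y>0$, where division by $y$ is permitted.

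Let $B$ denote any coefficient smooth for $y>0$. Let $\mathcal D_i$ be the class of sums of terms $B\nabla^l\chi$ and $\int_1^y\kappa\nabla^l\chi$ with $l\le i$. Let $\mathcal O_i$ be the subclass in which $\nabla^i\chi$ occurs only under an integral. Finally, let $\mathcal E$ consist of the sums $\mathcal O_2+BZ+B\,(VZ)|_\Gamma$. We must show that $LZ\in\mathcal A\chi+\mathcal E$.

Since $\chi|_\Gamma=0$, integration by parts gives

$$I\mathcal D_i\subset\mathcal O_i,\qquad I(BZ)\in\mathcal D_0,\qquad I(B\nabla Z)\in\mathcal D_1,\qquad I(BvZ')\in\mathcal E. \tag{19}$$

In particular $I\mathcal E\subset\mathcal E$ and $I(B\mathcal A\chi)\in\mathcal E$. The same rules hold when $I$ is replaced by the solution operator of a linear radial equation with zero data on $\Gamma$.

The difference $X=\delta e-\frac12y\,\delta p\,e$ satisfies $X'\in\frac12kX+\mathcal D_0$, so $X\in\mathcal O_0$. Hence

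$$h^{-1}\delta h\in y\,e^{-1}\delta p\,e+\mathcal O_0,\qquad \delta K\in y\,e^{-1}\delta p'\,e+\mathcal D_0. \tag{20}$$

It follows that

$$\delta\beta\in\mathcal D_0,\qquad \delta j\in(\operatorname{div}\delta h)'+BZ+\mathcal D_1. \tag{21}$$

By (2), $X=\delta\eta+\operatorname{div}\delta h$ satisfies $X'\in2X/y+BZ+\mathcal D_1$. Therefore

$$\delta\eta+\operatorname{div}\delta h\in\mathcal O_1. \tag{22}$$

Consequently $\delta z,\delta W\in\mathcal D_1$, $\delta U\in\mathcal O_1$ and $\delta\vartheta\in\mathcal O_2$. Also $\delta S\in-D_{(A}(\operatorname{div}\delta h)_{B)}+\mathcal O_2$.

Since $\delta\mathcal R=\operatorname{div}\operatorname{div}\delta h$, the second derivatives outside integrals cancel in the variation of (3). Thus $\delta v,\delta v',\delta\theta\in\mathcal O_2$. The scalar part of the claim can now be read off from (5).

The variation of (11) has its source in $BvZ'+BZ+\mathcal D_2$, so $\delta\xi\in\mathcal E$. Applying $D^C$ to (1) shows that the symmetric trace-free part of $D\operatorname{div}\delta h$ is $\frac12D^AD_A\delta h$, up to undifferentiated terms. Equations (4) and (20) then give

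$$\delta K_{,u}\in y\,e^{-1}(\mathcal A\,\delta p)\,e+\mathcal E .$$

From (13) we obtain, in order, $\delta m\in\mathcal E$, $\delta k_{,u}\in y\mathcal A\,\delta p+\mathcal E$ and $\delta p_{,u}\in\mathcal E$. Finally, $\delta p_{,u}'=(\delta k_{,u}+\delta p_{,u})/y\in\mathcal A\,\delta p+\mathcal E$. ∎

### C. Energy estimates

For $a\ge1$ define

$$\langle X,Y\rangle=\int_0^1\!\oint e^{ay}\,X\cdot Y\,d\Omega\,dy,\qquad \|X\|^2=\langle X,X\rangle,$$

with contractions taken in $q$. Let $|X|_\Gamma$ and $|X|_{\mathcal I}$ be the $L^2(S^2)$ norms at $y=1$ and $y=0$. Choose $\gamma_0>0$ with $\gamma^{AB}\ge\gamma_0q^{AB}$. Until $a$ is fixed, the constants $C$ are independent of it.

For any smooth $\chi$, integration by parts and $c|_{\mathcal I}=0$ give

$$\begin{aligned}2\langle\mathcal A\chi,\chi'\rangle\le{}&-(\gamma_0a-C)\|\nabla\chi\|^2+Ca\|\chi'\|^2-\gamma_0|\nabla\chi|^2_{\mathcal I}\\&-\tfrac12e^a|V^{1/2}\chi'|_\Gamma^2+Ce^a|\nabla\chi|_\Gamma^2 .\end{aligned} \tag{23}$$

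The dangerous term in (17) is $\mathcal K\chi=\int_1^y\kappa_2^{AB}\nabla_A\nabla_B\chi\,dy_1$, which has as many angular derivatives as $\mathcal A$. Put $H=\int_y^1|\nabla\chi|\,dy_1$. Integrating $(e^{ay}H^2)'$ gives

$$|H|^2_{\mathcal I}+a\|H\|^2=2\langle H,|\nabla\chi|\rangle .$$

It follows that

$$a\|H\|\le2\|\nabla\chi\|,\qquad a|H|^2_{\mathcal I}\le\|\nabla\chi\|^2. \tag{24}$$

Let $X^A=\int_1^y\kappa_2^{AB}\nabla_B\chi\,dy_1$. Then $|X|\le CH$, $|X'|\le C(H+|\nabla\chi|)$ and $|\mathcal K\chi-\nabla_AX^A|\le CH$. Integrating by parts first on the sphere and then radially,

$$\langle\nabla_AX^A,\chi'\rangle=\oint_{y=0}X^A\cdot\nabla_A\chi\,d\Omega+\langle aX^A+X'^A,\nabla_A\chi\rangle .$$

By (24), the factor $a$ is compensated. We conclude that

$$2\langle\mathcal K\chi,\chi'\rangle\le\gamma_0|\nabla\chi|_{\mathcal I}^2+C\big(\|\nabla\chi\|^2+\|\chi'\|^2\big). \tag{25}$$

So (23) absorbs this term when $a$ is large.

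**Lemma 3.** *There is an integer $s_0$ with the following property. Fix the worldtube data on a compact interval of $u$, and a number $\Lambda$. Then there is $a_0$ such that, for each $a\ge a_0$ and some $C$,*

$$\langle F(u,P)-F(u,\tilde P),\,P-\tilde P\rangle\le C\|P-\tilde P\|^2 \tag{26}$$

*for all smooth $P,\tilde P$ whose $C^{s_0}$ norms are at most $\Lambda$.*

*Proof.* Choose $s_0$ so that $\Lambda$ controls $\gamma_0$ and the $C^2$ norms of the coefficients in (17). For $\chi=IZ$, the last term in (23) vanishes.

The argument for (24) shows that $\|IX\|\le2\|X\|/a$. The terms of (17) other than $\mathcal A$, $\mathcal K$ and $B_3$ therefore have norm at most $C(\|Z\|+\|\nabla\chi\|)$. The $B_3$ term is present only when $V>0$. It contributes at most $Ce^{a/2}|Z|_\Gamma\|Z\|$, which the negative boundary term in (23) absorbs, up to $C\|Z\|^2$.

For large $a$, (23) and (25) thus give $\langle LZ,Z\rangle\le C\|Z\|^2$, where $C$ now depends on $a$. Integrate this along the segment from $\tilde P$ to $P$. ∎

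This is consistent with the weak hyperbolicity found in [8]. The norm measures $P$ alone, and $U$ and $V$ enter only as radial integrals.

For higher derivatives, let $\mathcal X$ be the space of smooth fields on $\Sigma$ in the timelike case. In the null case, let it be the subspace of fields that are *flat*, meaning that they vanish to infinite order at $\Gamma$. By (17), $L$ preserves $\mathcal X$. Let $\|\cdot\|_s$ be the $H^s(\Sigma)$ norm. Let $\Lambda_s$ be one plus the largest $C^s(\Sigma)$ norm of the coefficients and kernels in (17) over $0\le u\le T$.

**Lemma 4.** *For $Z(0)\in\mathcal X$ and $g\in C^0([0,T];\mathcal X)$, the equation $\partial_uZ=LZ+g$ has a unique solution in $C^1([0,T];\mathcal X)$. For $s\ge2$,*

$$\sup_u\|Z\|_s\le C_s\Big[\|Z(0)\|_s+\sup_u\|g\|_s+\Lambda_s\big(\|Z(0)\|_2+\sup_u\|g\|_2\big)\Big]. \tag{27}$$

*Here $C_s$ depends only on $s$, $T$, $\Lambda_2$, $\gamma_0$ and, in the timelike case, $\min_\Gamma V$.*

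*Proof.* Fix $a$ as in Lemma 3. Let $\partial^\alpha=\partial_y^i\Omega^\mu$, where $\Omega^\mu$ is a product of Lie derivatives along rotations and $i+|\mu|\le s$. These operators commute with $\nabla$. We claim that

$$\partial^\alpha LZ=\mathcal A\partial^\alpha\chi+\delta_{i0}\,\mathcal K\partial^\alpha\chi+R_\alpha,$$

$$\|R_\alpha\|\le C\Big(\|Z\|_s+\|\nabla\chi\|_s+\sum_{|\mu|\le s}|\Omega^\mu Z|_\Gamma+\Lambda_s\|Z\|_2\Big). \tag{28}$$

To see this, use the standard interpolation estimate

$$\|[\partial^\alpha,B]X\|\le C\big(\|B\|_{C^1}\|X\|_{s-1}+\|B\|_{C^s}\|X\|\big)$$

with $X=Z'$, $\nabla Z$ and $\nabla^2\chi$. For $i\ge1$, use also

$$(\mathcal K\chi)'=\kappa_2(y,y)\nabla^2\chi+\int_1^y\partial_y\kappa_2\,\nabla^2\chi\,dy_1 .$$

The remaining $s-1$ derivatives of this expression are bounded as in (28). The lower order terms follow from the corresponding product estimate.

Apply (23) and (25) to $\partial^\alpha\chi$, and sum with weights $\epsilon^i$. In the null case all terms on $\Gamma$ vanish. In the timelike case, $|\nabla\partial^\alpha\chi|_\Gamma^2$ vanishes for $i=0$. For $i\ge1$ it is bounded by a sum of terms $|\partial_y^{i-1}\Omega^{\mu'}Z|_\Gamma^2$ with $i-1+|\mu'|\le s$. These occur with a negative sign and the larger weight $\epsilon^{i-1}$, so a small $\epsilon$ absorbs them.

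Young's inequality then absorbs the second and third terms of (28). For $E_s=\sum\epsilon^i\|\partial^\alpha Z\|^2$ we obtain

$$\partial_uE_s\le C\big(E_s+\Lambda_s^2\|Z\|_2^2+\|g\|_s^2\big).$$

Gronwall's inequality, first for $s=2$ and then for general $s$, gives (27) and uniqueness.

For existence, project the equation onto spherical harmonics of degree at most $N$. The result is a system $\partial_uZ+\mathbf cZ'=\mathbf BZ+\mathbf g$ on $0\le y\le1$, with $\mathbf B$ bounded on each $H^s(0,1)$, $s\ge1$. The matrix $\mathbf c$ is symmetric. It vanishes at $y=0$ and is nonnegative at $y=1$, so no characteristic enters the interval.

Such a system is solved by extending $\mathbf c$ to the line, using the theory of symmetric hyperbolic systems, and iterating Duhamel's formula for $\mathbf B$. In the null case, the radial derivatives on $\Gamma$ obey a homogeneous triangular system of ordinary differential equations, so $Z$ stays flat.

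The projection is self-adjoint and commutes with $\partial^\alpha$. Hence (27) holds uniformly in $N$, and a subsequence converges to a solution. ∎

### D. Solving the nonlinear problem

**Theorem 1.** *Prescribe worldtube data, timelike or null, and initial data as in Sec. II.*

*(a) For some $T>0$, the main EKG equations have a unique solution for which $h,\Phi,\beta,U,v$ are smooth on $[0,T]\times\Sigma$, including $\mathcal I^+$.*

*(b) Suppose such a solution exists on an interval $[0,T]$. Then one exists on the same interval for all data of the same type that are sufficiently close in $C^\infty$. The solution depends continuously on the data in $C^\infty$, and smoothly on any parameters on which the data depend smoothly.*

*Proof.* Uniqueness follows from (26).

In the null case we first solve the equations to all orders at $\Gamma$. There $c=0$ and $B_3=0$, so (17) gives

$$\partial_y^i(LZ)|_\Gamma=(-U^A\nabla_A+B_0-ic')\,\partial_y^iZ|_\Gamma+\cdots, \tag{29}$$

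where the omitted terms involve only $\partial_y^lZ|_\Gamma$ with $l<i$.

The worldtube data determine $U$ and, by (3), $c'$ on $\Gamma$. They also determine $B_0|_\Gamma$, because (4), (5) and (13) show that $F|_\Gamma$ is affine in $P|_\Gamma$ when $V=0$. Hence $\partial_y^iF|_\Gamma$ depends only on the radial derivatives of $P$ on $\Gamma$ up to order $i$, and it is affine in the highest one.

These derivatives are therefore determined successively by linear transport equations along $\Gamma$. Borel's lemma gives a smooth $P_*$ having them as its Taylor coefficients. Both $\partial_uP_*-F(P_*)$ and $P_*(0)-P_{\rm in}$ are flat, where $P_{\rm in}$ is the initial datum. In the timelike case put $P_*=0$.

We now use the Nash–Moser theorem [17, Theorems II.3.1.1 and III.1.1.1]. It states that a smooth tame map on an open subset of a tame Fréchet space, with values in a tame space, has smooth tame local inverses if its derivative is everywhere invertible and the family of inverses is continuous and tame.

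Writing $d$ for the worldtube data, consider the map

$$(d,P_*,Y)\longmapsto\big(d,\;P_*,\;Y(0),\;\partial_uY-F_d(P_*+Y)+F_d(P_*)\big). \tag{30}$$

Here $d$ and $P_*$ are $C^1$ in $u$ and smooth in space, and $Y\in C^1([0,T];\mathcal X)$. The last component lies in $C^0([0,T];\mathcal X)$, since $L$ preserves $\mathcal X$. All spaces are graded by spatial derivatives only. They are tame, because Seeley's extension operator [18] makes them tame direct summands of the corresponding spaces on closed manifolds.

The map (30) is smooth and tame by Lemma 1. Its derivative is triangular, and Lemma 4 inverts it. The inverse is tame by (27), Lemma 2 and the equation for $\partial_uZ$. It is continuous by (27) applied to differences. Thus (30) is locally invertible everywhere.

To prove (a), take

$$\bar P=P_*+\big[P_{\rm in}-P_*(0)\big]+u\big[F(0,P_{\rm in})-\partial_uP_*(0)\big].$$

The residual $g=\partial_u\bar P-F(\bar P)$ takes values in $\mathcal X$ and vanishes at $u=0$. It is therefore a limit in $C^0([0,T];\mathcal X)$ of functions that vanish near $u=0$. By local invertibility, one of these is the residual of a field with initial value $P_{\rm in}$. That field solves (14) for small $u$. It is smooth in $u$ by (14).

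To prove (b), apply the local inverse at the given solution. In the null case $P_*$ must vary with the data. Its Taylor coefficients vary continuously, and the map from smooth fields to Taylor coefficients is open by the open mapping theorem. So $P_*$ can be chosen nearby. For smooth families, use Borel's lemma with parameters. Equation (14) supplies the higher $u$-derivatives. ∎

## IV. Numerical implementation

### A. Discrete fields

Let $\mathcal X_N$ consist of the fields $P$ that are polynomials of degree at most $N$ in $y$, with spin-2 and spin-0 harmonics of degree at most $N$ as coefficients. Let $\Pi$ be the projection onto $\mathcal X_N$ that is orthogonal for $\langle\cdot,\cdot\rangle$. The weight $a$ is a parameter of the algorithm.

The Markov and Nikolskii inequalities give

$$\|Z\|_{C^s}\le C_sN^{2s+2}\|Z\|,\qquad Z\in\mathcal X_N. \tag{31}$$

For smooth $X$, the best approximation error $\|X-\Pi X\|$ decays faster than any power of $N$. Summing (31) over dyadic increments of $N$ shows that the same is true in every $C^s$ norm.

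### B. Hypersurface and evolution equations

Given $P\in\mathcal X_N$, the hierarchy of Sec. II yields the metric and $F$. By Lemma 1, the singular-looking equations (8), (10) and (13) can each be integrated in the regular form $X''=g'/y$.

With $u_n=n\Delta u$ and $P^0=\Pi P_{\rm in}$, we advance by the implicit midpoint rule,

$$\frac{P^{n+1}-P^n}{\Delta u}=\Pi F\Big(u_{n+1/2},\frac{P^n+P^{n+1}}2\Big)+\varepsilon^n. \tag{32}$$

The term $\varepsilon^n\in\mathcal X_N$ represents the error in the radial integrations, the quadratures and the solution of the implicit equation. We assume $\|\varepsilon^n\|\le\varepsilon$. No boundary condition is imposed on $P^n$ at either end.

### C. Proving convergence

**Theorem 2.** *Let $P$ be a solution as in Theorem 1 on $[0,T]$. Put $\Lambda=2+\max_u\|P\|_{C^{s_0}}$, and fix $a\ge a_0$ as in Lemma 3. Let $N\to\infty$ with*

$$N^{-\nu}\le\Delta u\le N^{-1/\nu},\qquad N^{2s_0+2}\varepsilon\to0,$$

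*for some fixed $\nu\ge1$.*

*For large $N$ and given $\varepsilon^n$, the scheme (32) has exactly one solution on $u_n\le T$ whose midpoint values have $C^{s_0}$ norm at most $\Lambda$. There are smooth fields $P_1,P_2,\dots$, independent of $N$ and $\Delta u$, such that for all $s\ge0$ and $l\ge1$,*

$$\max_n\Big\|P^n-P(u_n)-\sum_{i=1}^{l-1}\Delta u^{2i}P_i(u_n)\Big\|_{C^s(\Sigma)}\le C_{s,l}\big(\Delta u^{2l}+N^{2s+2}\varepsilon\big). \tag{33}$$

For $l=1$ this is second order convergence of the field and all its spatial derivatives, up to and including $\mathcal I^+$. For $l>1$ it justifies Richardson extrapolation to any even order. The spatial error is smaller than every power of $N^{-1}$. There is no Courant condition: for example, $\Delta u=A/N$ is allowed for any constant $A>0$.

*Proof.* Insert $\tilde P=P+\sum_{i=1}^{l'}\Delta u^{2i}P_i$ into the midpoint rule without the projection, and expand about $u_{n+1/2}$. Only even powers of $\Delta u$ occur. The coefficient of $\Delta u^{2i}$ is $\partial_uP_i-LP_i-g_i$, where $g_i$ is smooth and is determined by $P,P_1,\dots,P_{i-1}$.

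We make these coefficients vanish, with $P_i(0)=0$, by Lemma 4. In the null case $g_i$ need not be flat. We then first solve the linear transport equations given by (29) and subtract a Borel extension of the result, which leaves a flat source.

Set $\tilde P^n=\Pi\tilde P(u_n)$, so that $\tilde P^0=P^0$. The projection errors are smaller than any power of $\Delta u$ in every $C^s$ norm. Hence $\tilde P^n$ satisfies (32) up to a term $\tau^n$ with

$$\|\tau^n\|\le\delta=C\Delta u^{2l'+2}+\varepsilon .$$

Choose $l'$ so large that $N^{2s_0+2}\delta\to0$.

Let $Z^n=P^n-\tilde P^n$ and $Y=\frac12(Z^n+Z^{n+1})$. Let $\bar P$ be the mean of $\tilde P^n$ and $\tilde P^{n+1}$. One step of the scheme amounts to solving

$$\mathcal G(Y):=Y-Z^n-\tfrac12\Delta u\big\{\Pi\big[F(\bar P+Y)-F(\bar P)\big]+\tau^n\big\}=0$$

in $\mathcal X_N$. Suppose inductively that $\|Z^n\|\le C_*\delta$, with $C_*$ fixed below. Consider the ball $\|Y\|\le2(\|Z^n\|+\Delta u\,\delta)$. By (31), for large $N$ its elements satisfy $\|\bar P+Y\|_{C^{s_0}}\le\Lambda$. So (26) applies, and for small $\Delta u$,

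$$\langle\mathcal G(Y),Y\rangle\ge\tfrac12\|Y\|^2-\big(\|Z^n\|+\tfrac12\Delta u\,\delta\big)\|Y\| .$$

The right side is nonnegative on the boundary of the ball. Brouwer's theorem therefore gives a zero of $\mathcal G$ in the ball. For this zero, (26) gives

$$\|Z^{n+1}\|^2-\|Z^n\|^2=2\langle Z^{n+1}-Z^n,Y\rangle\le2\Delta u\big(C\|Y\|^2+\delta\|Y\|\big)\le C'\Delta u\big(\|Z^n\|^2+\delta^2\big),$$

with $C'$ independent of $C_*$. Summation closes the induction with $C_*=e^{C'T/2}$.

Inequality (26) also shows that $\langle\mathcal G(Y)-\mathcal G(\tilde Y),Y-\tilde Y\rangle\ge\frac12\|Y-\tilde Y\|^2$ for midpoint values in the stated $C^{s_0}$ ball. This proves uniqueness. In particular, the discrete solution does not depend on $l'$.

Finally, $N\le\Delta u^{-\nu}$. Taking $l'$ large and applying (31) to $Z^n$ gives (33). ∎

Suppose that $\varepsilon$ decays faster than every power of $N^{-1}$. Then every regular field computed from $P^n$ converges at second order in every $C^s(\Sigma)$ norm. This includes $r\phi$, $h$, $K$, $K_{,u}$, $\xi$, $\beta$ and $U$ at $\mathcal I^+$.

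The Bondi news tensor is a smooth function of these fields, a conformal factor $\omega$, and their angular derivatives [5]. The factor obeys the linear transport equation $2\,\Xi\omega=-\vartheta\omega$ on $\mathcal I^+$. Let $\omega$ be the solution obtained when $U$ is interpolated linearly between time levels. The coefficients of its equation then have errors $O(\Delta u^2)$ in every $C^s(S^2)$ norm. Hence so do $\omega$ and the news.

## V. Scattering of a scalar pulse by a Schwarzschild black hole

### A. Initial and boundary data

As in [4], we take $\Gamma$ to be the white hole horizon, here at $r=2M=1$, with

$$h=q,\qquad \beta=Q=U=V=\phi=0 .$$

This is the null case. On the initial cone we set $h=q$ and $\Phi=\lambda\Phi_0$. The profile $\Phi_0$ is any smooth function on $\Sigma$ that vanishes near $\Gamma$.

### B. Scaling and mode coupling

**Theorem 3.** *For every $T>0$ there is $\lambda_0>0$ such that, for $|\lambda|<\lambda_0$, these data determine a solution of the full EKG equations on $[0,T]\times\Sigma$. The scalar field and the news tensor $\mathcal N$ satisfy*

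$$r\phi=\lambda\Phi_1+O(\lambda^3),\qquad \mathcal N=\lambda^2\mathcal N_2+O(\lambda^4),$$

*uniformly with all derivatives as $\lambda\to0$. Here $\Phi_1/r$ solves the wave equation on the Schwarzschild background.*

*If $\Phi_0$ is a radial profile times a harmonic of degree $\ell$, then $\mathcal N_2$ contains only the degrees $2,4,\dots,2\ell$.*

*Proof.* For $\lambda=0$, the Schwarzschild solution $P=0$ exists for all $u$. Theorem 1(b) gives a solution on $[0,T]$ that is smooth in $\lambda$.

The transport equations on $\Gamma$ have the same data as for $\lambda=0$, so $P$ is flat. The solution therefore agrees with Schwarzschild to all orders on $\Gamma$. Hence the supplementary equations hold there, and consequently everywhere.

The equations are invariant under $\phi\to-\phi$. By uniqueness, $\Phi$ is odd in $\lambda$ and the metric is even. The news, with $\omega=1$ initially, is smooth and even in $\lambda$ and vanishes at $\lambda=0$. Taylor's theorem gives the expansions. Differentiating (5) at $\lambda=0$ gives the equation for $\Phi_1$.

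Now treat the harmonic coefficients of $\Phi_0$ as parameters. Then $\mathcal N_2$ is a quadratic function of them that commutes with rotations. The symmetric square of the representation of degree $\ell$ contains the degrees $0,2,\dots,2\ell$. A spin-2 field has no component of degree zero. ∎

The exponents are those predicted by formal perturbation theory and observed in [4]; the theorem supplies the solution and bounds the remainders. It also shows that a dipole pulse can radiate only quadrupole gravitational waves at leading order. Theorem 2 applies to all these space-times.

## VI. Conclusion

We have shown that the nonlinear Bondi–Sachs equations with a massless scalar field are well posed from a timelike or null worldtube all the way to $\mathcal I^+$. We have also given a discretization whose convergence, including that of the radiation, is proved. Setting $\phi=0$ gives the same results in vacuum.

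The scope of these results has some limits.

- **Other discretizations.** Theorem 2 concerns the scheme (32), and not the finite difference stencil of the PITT code. For any smooth approximation $\tilde P$ with the same worldtube data and $C^{s_0}$ norm at most $\Lambda$, however, (26) gives the error bound
$$\|\tilde P-P\|(u)\le e^{Cu}\Big(\|\tilde P-P\|(0)+\int_0^u\|\partial_u\tilde P-F(\tilde P)\|\,du_1\Big).$$

- **Long times.** Convergence holds on every compact interval on which the smooth solution exists. The constants, and the weight $a$ required, depend on that solution. We make no claim as $T\to\infty$.

- **Regularity.** Our data are smooth. The piecewise polynomial pulses used in [4] must be smoothed before the theorems apply.

- **Massive fields.** A mass term would add a singular coefficient to (5) at $\mathcal I^+$. The boson stars that motivated [4] therefore need a separate treatment.
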